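\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\let\mod=\undefined
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\ov}{\overline}
\newcommand{\bsmatrix}[1]{\left[\begin{smallmatrix} #1%
 \end{smallmatrix}\right]}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
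\numberwithin{equation}{section}

\begin{document}
\title{Matrix pencils and codimension two singularities
 of orbit closures in module varieties
 \footnotetext{Mathematics Subject Classification (2020):
 14L30 (Primary); 14B05, 15A22, 16G20 (Secondary).}
 \footnotetext{Key Words and Phrases: Degenerations of modules,
 transversal slices, matrix pencils, rational normal curves.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Zwara identifies the singularities of certain codimension two
degenerations of modules with cones over rational normal curves.
We give a short and self-contained proof, in which the curve is traced out
by the kernel of a single matrix pencil.
\end{abstract}

\section{Introduction and the main result}

We fix an algebraically closed field $k$, of any characteristic, and a
unital associative $k$-algebra $A$ with a finite system of $s$ generators.
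All modules are finite dimensional left $A$-modules, and $[X,Y]$ stands for
$\dim_k\Hom_A(X,Y)$.
A module is identified with the $s$-tuple of operators by which the
generators act.
In this way the module structures on $k^d$ form a closed subvariety
$\mod_A(d)$ of the space $\BM(d)^s$ of $s$-tuples of $d\times d$-matrices.
The structures isomorphic to a given module $M$ make up one orbit $\CO_M$
of the conjugation action of $\GL(d)$, and $\dim\CO_M=d^2-[M,M]$.

Two pointed varieties are smoothly equivalent \cite[(1.7)]{Hes} if some
third pointed variety admits a smooth pointed morphism to each of them.
We write $\Sing(\CX,x)$ for the equivalence class of $(\CX,x)$, and put
$\Sing(M,N)=\Sing(\ov{\CO}_M,N)$ when $\CO_N\subseteq\ov{\CO}_M$.

The variety $\ov{\CO}_M$ is regular along any orbit of codimension one
\cite{Zcodim1}.
In codimension two this remains true for Dynkin quivers \cite{Zcodim2},
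but not for the Kronecker quiver \cite{BB}, where one meets the affine
cones over rational normal curves
$$
\CC_r=\left\{(x^r,x^{r-1}y,\ldots,y^r);\;x,y\in k\right\}
\subseteq k^{r+1},\qquad r\geq 1.
$$
Each $\CC_r$ is a closed irreducible surface, and $\CC_1=k^2$.
Our purpose is to give a simpler proof of the following result of Zwara
\cite[Thm.1.1]{Zcones}.

\begin{thm} \label{main}
Let $M$, $U$ and $V$ be modules and put $N=U\oplus V$.
Suppose that $\CO_N$ is contained in $\ov{\CO}_M$ with codimension two,
and that
\begin{equation} \label{hyp}
[U,M]=[U,N]\qquad\text{and}\qquad[M,V]=[N,V].
\end{equation}
Then there is an integer $r\geq 1$ with $\Sing(M,N)=\Sing(\CC_r,0)$.
\end{thm}

The proof in \cite{Zcones} starts from a theorem of Bongartz
\cite[Thm.5]{Bmin}, which replaces $\ov{\CO}_M$ by the closure of the set
$\CE\subseteq\Ext^1_A(V,U)$ of extensions whose middle term is isomorphic
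to $M$.
The irreducibility of $\CE$ is obtained from a study of generic quotients.
Then an infinite ladder of pushouts is built and is shown, by means of
\cite{Zgiv}, to split eventually.
An induction along the ladder places $\BP\ov{\CE}$ in a Segre product of
projective lines.
One case is treated separately, by a regularity criterion from
\cite{Zcodim2}.

We keep the passage to $\ov{\CE}$, and we borrow two observations from
\cite[Sections 5 and 6]{Zcones}.
The first is the decomposition \eqref{ab} of the codimension.
The second is that two homomorphisms $U\to M$ push any element of
$\ov{\CE}$ out to linearly dependent elements of $\Ext^1_A(V,M)$.
The new point is that this dependence already determines $\ov{\CE}$, if
the two homomorphisms are the inclusions in two extensions from $\CE$.
An elementary lemma of Kronecker, applied to the pencil of the two pushout
maps, then gives both the irreducibility of $\ov{\CE}$ and its shape.
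Generic quotients, the ladder and the results of \cite{Zgiv} and
\cite{Zcodim2} are not needed.

Section~\ref{slices} contains a direct proof of the reduction of Bongartz,
so that this is not assumed either.
Section~\ref{pencils} deals with matrix pencils and does not involve
modules.
Theorem~\ref{main} is deduced in Section~\ref{proofmain}, and in
Section~\ref{example} we compute $r$ in an example.
We use freely the long exact sequences for $\Hom$ and $\Ext^1$, the
description of $\Ext^1$ by cocycles, and the basic properties of smooth
morphisms, for which the reader may consult \cite[\S17]{EGA}.

\section{Slices and extensions}
\label{slices}

In this section $N=U\oplus V$ is a point of
$\ov{\CO}_M\subseteq\mod_A(d)$ satisfying \eqref{hyp}.
The codimension $c=\dim\CO_M-\dim\CO_N$ is arbitrary.

For modules $X$ and $Y$ let $\BT(X,Y)=\Hom_k(X,Y)^s$, and let $\BB(X,Y)$
be the image of the linear map
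$$
\Hom_k(X,Y)\to\BT(X,Y),\qquad h\mapsto hX-Yh.
$$
The kernel of this map is $\Hom_A(X,Y)$, so
\begin{equation} \label{dimB}
\dim_k\BB(X,Y)=\dim_kX\cdot\dim_kY-[X,Y].
\end{equation}
We choose a complement $\CW(X,Y)$ of $\BB(X,Y)$ in $\BT(X,Y)$ for all
$X,Y\in\{U,V\}$.
Taking direct sums of these blocks we obtain complements $\CW(X,Y)$ for
all $X,Y\in\{U,V,N\}$.
Let
$$
\CS=\{Z\in\CW(N,N);\;N+Z\in\ov{\CO}_M\},
$$
regarded as the scheme-theoretic preimage of the variety $\ov{\CO}_M$.
The first lemma is the standard property of transversal slices
(compare \cite[5.1]{Slo}).

\begin{lem} \label{slice}
Any sufficiently small open neighbourhood $\CS'$ of $0$ in $\CS$ is
reduced and of pure dimension $c$, the points $Z$ with $N+Z\in\CO_M$ are
dense in it, and $\Sing(M,N)=\Sing(\CS',0)$.
\end{lem}

\begin{proof}
The morphism
$$
\mu:\GL(d)\times\CW(N,N)\to\BM(d)^s,\qquad(g,Z)\mapsto g(N+Z)g^{-1},
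$$
has at $(1,0)$ the surjective differential $(h,Z)\mapsto hN-Nh+Z$.
Thus $\mu$ is smooth near $(1,0)$, of relative dimension $[N,N]$.
As $\ov{\CO}_M$ is invariant, its preimage is the scheme
$\GL(d)\times\CS$.
By base change, some open neighbourhood $\Omega$ of $(1,0)$ in
$\GL(d)\times\CS$ is smooth over $\ov{\CO}_M$, of the same relative
dimension.
Hence $\Omega$ is reduced and of pure dimension
$\dim\CO_M+[N,N]=d^2+c$.
The preimage of $\CO_M$ is dense in $\Omega$, because smooth morphisms are
open.
The projection $\Omega\to\CS$ is smooth of relative dimension $d^2$, so
its image is open and has all the stated properties.
They are inherited by smaller neighbourhoods.
\end{proof}

\begin{lem} \label{corner}
All points $Z$ in some neighbourhood of $0$ in $\CS$ belong to the block
$\CW(V,U)$.
\end{lem}

\begin{proof}
Put $L=N+Z$, and let $\iota:U\to N$ and $\pi:N\to V$ be the inclusion and
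the projection.
Since $L\in\ov{\CO}_M$, semicontinuity of rank together with \eqref{hyp}
and \eqref{dimB} gives
$$
\dim_k\BB(U,L)\leq\dim_k\BB(U,M)=\dim_k\BB(U,N).
$$
The condition $\BB(U,L)+\CW(U,N)=\BT(U,N)$ is open in $Z$ and holds for
$Z=0$.
Wherever it holds, the sum is direct, by the above inequality.
But $Z\iota=L\iota-\iota U$ lies in both summands, so $Z\iota=0$.
In the same way, the second equality in \eqref{hyp} gives
$\BB(L,V)\cap\CW(N,V)=0$ for $Z$ near $0$, and so
$\pi Z=\pi L-V\pi$ vanishes.
\end{proof}

Recall that $\CE$ is the set of classes in $\Ext^1_A(V,U)$ with middle
term isomorphic to $M$.
We can now derive the reduction of Bongartz \cite[Thm.5]{Bmin}, along with
the dimension of $\ov{\CE}$.

\begin{prop} \label{reduction}
The variety $\ov{\CE}$ contains $0$, it has pure dimension $c$, and
$\Sing(M,N)=\Sing(\ov{\CE},0)$.
\end{prop}

\begin{proof}
The tuples $Z\in\BT(V,U)$ for which $\bsmatrix{U&Z\\ 0&V}$ is a module
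form the vector space $\BZ(V,U)$ of cocycles, and
$$
\Ext^1_A(V,U)=\BZ(V,U)/\BB(V,U)\simeq\BZ(V,U)\cap\CW(V,U).
$$
This isomorphism identifies the closed subvariety $\CX$ of classes with
middle term in $\ov{\CO}_M$ with $\CS\cap\CW(V,U)$, taken with its reduced
structure.
By Lemmas~\ref{slice} and \ref{corner}, a small $\CS'$ is therefore an open
neighbourhood of $0$ in $\CX$.

Conjugation by $\bsmatrix{\lambda\cdot 1_U&0\\ 0&1_V}$ shows that $\CX$ is
stable under multiplication by $\lambda\in k^\ast$.
Since $k^\ast$ is connected, each irreducible component of $\CX$ is stable
too, so it contains $0$ and meets $\CS'$.
Now Lemma~\ref{slice} shows that $\CX$ has pure dimension $c$, that
$\CX=\ov{\CE}$, and that $\Sing(M,N)=\Sing(\CX,0)$.
\end{proof}

\section{Pencils and rational normal curves}
\label{pencils}

In this section $F,G:W\to W'$ are linear maps between finite dimensional
vector spaces.
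By a \emph{minimal solution} we mean a nonzero polynomial
$$
w(t)=w_0+w_1t+\cdots+w_rt^r\in W[t]
$$
of least possible degree $r$ such that $(F-tG)w(t)=0$.
The following fact belongs to Kronecker's theory of singular pencils
(see \cite[Ch.XII]{Gan}).

\begin{lem} \label{kronecker}
The coefficients $w_0,\ldots,w_r$ of a minimal solution are linearly
independent.
\end{lem}

\begin{proof}
Suppose that $\sum c_iw_i=0$ is a nontrivial relation.
Then the nonzero Laurent polynomial $\left(\sum c_it^{-i}\right)w(t)$ has
no constant term.
So it equals $t^{-r}u(t)+tv(t)$ for some $u,v\in W[t]$ of degree less
than $r$.
It is annihilated by $F-tG$.
Since $(F-tG)t^{-r}u(t)$ involves only exponents $\leq 0$, and
$(F-tG)tv(t)$ only exponents $\geq 1$, both of them vanish.
By minimality $u=v=0$, a contradiction.
\end{proof}

Let $\CR$ be the closed set of all $x\in W$ such that $Fx$ and $Gx$ are
linearly dependent.
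The connection between such sets and rational normal curves is classical
(see \cite[Lect.9]{Harr}).
We need it in the following form.

\begin{prop} \label{surface}
Assume that $\Ker F=k\cdot e$ and $\Ker G=k\cdot e'$ for linearly
independent vectors $e$ and $e'$.
Then there is at most one closed irreducible surface $\CY\subseteq\CR$
which meets $\{e,e'\}$.
If it exists, it is the image of $\CC_r$ under an injective linear map
$k^{r+1}\to W$, for some $r\geq 1$.
\end{prop}

\begin{proof}
The set $\CR$ is the union of the subspaces
$$
K_\lambda=\Ker(F-\lambda G),\quad\lambda\in k,\qquad\text{and}\qquad
K_\infty=\Ker G.
$$
Let $m$ be the dimension of the kernel of $F-tG$ over the field $k(t)$.
Looking at minors, we see that $\dim_kK_\lambda\geq m$ for all
$\lambda\in k$, with equality on a cofinite subset $\Lambda\subseteq k$.
In particular $m\leq\dim_kK_0=1$.

Let $\CY$ be a surface as in the statement.
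Since $Ge\neq 0$ and $Fe'\neq 0$, the only subspaces $K_\lambda$ which meet
$\{e,e'\}$ are the lines $K_0$ and $K_\infty$.
Hence no $K_\lambda$, $\lambda\in k\cup\{\infty\}$, contains $\CY$.
As $\CY$ is irreducible, we may discard finitely many of these subspaces
and get
$$
\CY\subseteq\ov{\bigcup_{\lambda\in\Lambda}K_\lambda}.
$$
This forces $m=1$, so a minimal solution $w(t)=\sum_{i=0}^rw_it^i$ exists.
We fix one, independently of $\CY$.
By Lemma~\ref{kronecker}, the linear map
$$
j:k^{r+1}\to W,\qquad(x_0,\ldots,x_r)\mapsto\sum x_iw_i,
$$
is injective.
For $\lambda\in\Lambda$ the line $K_\lambda$ is therefore spanned by
$w(\lambda)=j(1,\lambda,\ldots,\lambda^r)$.
Consequently $r\geq 1$ and $\CY\subseteq j(\CC_r)$.
Both sets are closed irreducible surfaces, so $\CY=j(\CC_r)$.
This proves the uniqueness as well.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proofmain}

By Proposition~\ref{reduction}, all irreducible components of $\ov{\CE}$
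are surfaces, and it is enough to show that $\ov{\CE}$ is the image of some
$\CC_r$ under an injective linear map.
Put $a=[V,N]-[V,M]$ and $b=[N,M]-[M,M]$.
Since $[U,N]=[U,M]$, we have
\begin{equation} \label{ab}
a+b=[N,N]-[M,M]=2.
\end{equation}
For a homomorphism $h:U\to M$ we denote the pushout map by
$h_\ast:\Ext^1_A(V,U)\to\Ext^1_A(V,M)$.
Both spaces are finite dimensional, as $A$ is finitely generated.
We represent each $e\in\CE$ by a sequence
$0\to U\xrightarrow{f_e}M\to V\to 0$ and write $F_e=(f_e)_\ast$.
There are exact sequences
\begin{multline*}
0\to\Hom_A(V,U)\to\Hom_A(V,M)\to\Hom_A(V,V)\to\\
\to\Ext^1_A(V,U)\xrightarrow{F_e}\Ext^1_A(V,M),
\end{multline*}
in which $1_V$ is sent to $e$, and
$$
0\to\Hom_A(V,M)\to\Hom_A(M,M)\to\Hom_A(U,M)\to\Ext^1_A(V,M),
$$
in which the last map is $h\mapsto h_\ast e$.
Counting dimensions, we find for every $e\in\CE$:
\begin{enumerate}
\item[(1)] the space $\Ker F_e$ contains $e$ and has dimension $a$;
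\item[(2)] the space $\{h_\ast e;\;h\in\Hom_A(U,M)\}$ has dimension $b$.
\end{enumerate}
The set $\CE$ has nonzero elements, so $a\geq 1$.
Thus $(a,b)$ is $(2,0)$ or $(1,1)$.

Let $(a,b)=(2,0)$ and fix $e\in\CE$.
By (2), the map $F_e$ vanishes on all of $\CE$, and by (1), its kernel is
a plane.
Hence $\ov{\CE}=\Ker F_e\simeq\CC_1$.

Let $(a,b)=(1,1)$.
Take any irreducible components $\CY$ and $\CY'$ of $\ov{\CE}$, possibly
equal.
They are surfaces in which the points of $\CE$ are dense, so we can choose
linearly independent $e\in\CE\cap\CY$ and $e'\in\CE\cap\CY'$.
Put $F=F_e$ and $G=F_{e'}$.
By (1), $\Ker F=k\cdot e$ and $\Ker G=k\cdot e'$.
By (2), the vectors $Fx$ and $Gx$ are linearly dependent for every
$x\in\CE$, so $\ov{\CE}\subseteq\CR$.
Proposition~\ref{surface} shows that $\CY=\CY'$, and that this surface is
the image of some $\CC_r$ under an injective linear map.
As the two components were arbitrary, $\ov{\CE}=\CY$.
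\qed

\section{Example}
\label{example}

Since $\CC_r$ spans $k^{r+1}$, the proof shows that $r+1$ is the dimension
of the linear span of $\CE$.
We use this to confirm the degree which is stated without proof in
\cite[Section 8]{Zcones}.

Let $A$ be the path algebra of the quiver with one sink, $n\geq 3$ sources,
and one arrow from each source to the sink.
Let $U$ be the simple projective and $V$ the indecomposable injective
representation attached to the sink.
For $z\in k^n$ let $M_z$ have $k^2$ at the sink and $k$ at each source,
the $i$-th arrow acting by $\bsmatrix{z_i\\ 1}$.
The evident sequences $0\to U\to M_z\to V\to 0$ identify $\Ext^1_A(V,U)$
with $k^n/k\cdot(1,\ldots,1)$.

Take $M=M_\alpha$, where $\alpha_1,\ldots,\alpha_n$ are distinct.
Then $M_z\simeq M$ whenever a M\"obius transformation carries each
$\alpha_i$ to $z_i$.
In particular $M_{\lambda\alpha}\simeq M$ for $\lambda\neq 0$, so
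$N=U\oplus V=M_0$ lies in $\ov{\CO}_M$.
For any representation $X$, both $[U,X]$ and $[X,V]$ equal the dimension
of $X$ at the sink, which gives \eqref{hyp}.
From $[V,U]=0$ we get $[N,N]=3$.
Also $[M,M]=1$, because an operator on $k^2$ preserving three distinct
lines is scalar.
Hence Theorem~\ref{main} applies.

The set $\CE$ contains the classes of the vectors
$$
\left(\frac{1}{\alpha_1-\lambda},\ldots,\frac{1}{\alpha_n-\lambda}\right),
\qquad\lambda\in k\setminus\{\alpha_1,\ldots,\alpha_n\}.
$$
These vectors span $k^n$, since the rational functions $1/(\alpha_i-t)$
are linearly independent.
Therefore $r+1=n-1$, that is, $\Sing(M,N)=\Sing(\CC_{n-2},0)$.

\end{document}
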